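\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Para}[Theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The exact variation of fractional Brownian sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
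Taylor proved in 1972 that the variation of Brownian motion with respect to
the gauge $x^2/(2\log\log(1/x))$ equals the elapsed time. We prove that the
variation of the Brownian sheet with $d$ parameters, taken over arbitrary
partitions into boxes, equals the volume. The gauge is the same for every $d$,
constant included. We also show that the unit cube can be filled, up to a null
set, by small nonoverlapping boxes $R$ with increments larger than
$|R|^{1/2}\varphi(|R|)$ if and only if
\[
\int_0^1 \varphi(v)^{6d-3}e^{-\varphi(v)^2/2}\,\frac{dv}{v}=\infty .
\]
Both results are extended to fractional Brownian sheets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let us first describe the situation with one parameter. The quadratic variation
of a Brownian motion $B$ becomes infinite when the partition is allowed to
depend on the path. Taylor \cite{Tayl} found the exact correction. Put
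\[
\ell(v)=\sqrt{2\log\log(e^e+1/v)},\qquad
\psi_h(x)=\Big(\frac{x}{\ell(x)}\Big)^{1/h},\qquad \psi_h(0)=0 .
\]
Almost surely, the supremum of $\sum_j\psi_{1/2}(|B_{t_{j+1}}-B_{t_j}|)$ over
the partitions of $[0,1]$ of mesh at most $\delta$ tends to $1$ as
$\delta\to0$. Kawada and K\^ono \cite{KawaKono} extended the theorem to a class
of Gaussian processes. For fractional Brownian motion of index $h$, the gauge is
$\psi_h$.

The explanation is the law of the iterated logarithm. For $\lambda>1$, a typical
point lies in no short interval $I$ with increment larger than
$\lambda|I|^{1/2}\ell(|I|)$. For $\lambda<1$, it lies in arbitrarily short ones,
and the Vitali covering theorem selects disjoint intervals of this kind that
fill almost all of $[0,1]$.

Now let $W$ be the Brownian sheet on $[0,1]^d$, $d\geq2$, and let $W(R)$ be its
increment on a box $R$. We ask the same question for partitions of the cube into
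boxes of arbitrary shapes. These are the partitions used to define controlled
$p$-variation, which differs from the variation along grids \cite{FrizVict}.
The argument above no longer gives an answer. A point lies in about $k^{d-1}$
dyadic boxes of volume $2^{-k}$, so the pointwise threshold suggested by the
Borel--Cantelli lemma is $\sqrt d\,\ell$. This factor is familiar from
multiparameter laws of the iterated logarithm, see \cite{OreyPrui}. On the other
hand, the Vitali theorem fails for boxes of unbounded eccentricity, and with
cubes one only reaches $\ell$. Taylor's method thus leaves a factor $d$ between
the two bounds for the variation. To our knowledge, its value has not been
determined for any $d\geq2$.

We solve this problem, and we work throughout with the fractional Brownian sheet
of Hurst parameter $(H_1,\dots,H_d)\in(0,1)^d$. The standard deviation of $W(R)$
is then $\sigma(R)=\prod_i|R_i|^{H_i}$, where $R_1,\dots,R_d$ are the sides of
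$R$. Our results are the following.
\begin{itemize}
\item If $H_1=\dots=H_d=h$, then almost surely the supremum of
  $\sum_R\psi_h(|W(R)|)$ over the partitions of a box $K$ of mesh at most
  $\delta$ tends to $|K|$. For general $H$, the exact gauge for finiteness of
  the variation is $\psi_h$ with $h=\min_iH_i$. See Theorem~\ref{thm:var}.
\item Let $\varphi\geq1$ be nonincreasing and let $\Lambda=\sum_i1/H_i$. Small
  nonoverlapping boxes with $|W(R)|>\sigma(R)\varphi(|R|)$ can fill almost all
  of the cube if
  \[
  \int_0^1\varphi(v)^{2\Lambda+2d-3}e^{-\varphi(v)^2/2}\,\frac{dv}{v}
  \]
  diverges, and only a vanishing part of it otherwise. See
  Theorem~\ref{thm:test}.
\end{itemize}
For Brownian motion the exponent in the integral is $3$, as in the two-sided
test of Jain and Taylor \cite{JainTayl}. For the Brownian sheet the borderline is
\[
\varphi(v)^2=2\log\log\tfrac1v+(6d-1)\log\log\log\tfrac1v .
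\]
So the number of parameters appears only in the second term.

The reason is that nonoverlapping boxes cannot exploit all the $k^{d-1}$
available shapes. For our purposes they behave as if there were only
$(\log k)^{d-1}$. We make this precise in Proposition~\ref{prop:containers} by
applying the algorithm of Kleitman and Winston \cite{KleiWins,Samo} to the
overlap graph of dyadic boxes. In the plane, a related effect was found by
Coffman, Lueker, Spencer and Winkler \cite{CLSW} for packings of independent
random rectangles. For the converse, we show that this many shapes can be used
at once, if one keeps to boxes of mild eccentricity. This step replaces the
selection of disjoint intervals in \cite{Tayl}, and that of disjoint dyadic cubes
with large increments carried out for fractional sheets in \cite{BouaDePa}. In
both directions, the independence that we need comes from truncating the Haar
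expansion of the underlying white noise.

\section{Notations}

We fix $d\geq1$ and $H\in(0,1)^d$, and we set
\[
h=\min_iH_i,\qquad \Lambda=\sum_{i=1}^d\frac1{H_i},\qquad
p(t)=t^{2\Lambda-1}e^{-t^2/2}.
\]
The positive constants $c$ and $C$ depend only on $d$ and $H$, and may change
from line to line. We write $A\asymp B$ for $cB\leq A\leq CB$. The logarithm to
base $2$ is $\lg$, and $|\cdot|$ is Lebesgue measure.

A \emph{box} is a product $R=R_1\times\dots\times R_d$ of compact intervals of
positive length. Its concentric dilate by $\lambda$ is $\lambda R$. Two boxes
\emph{overlap} if their intersection has positive measure. A \emph{packing} is a
finite family of pairwise nonoverlapping boxes, and its \emph{volume} is the
measure of its union. A \emph{partition} of a box $K$ is a packing with union
$K$. Its \emph{mesh} is the largest diameter of its members.

A \emph{dyadic interval} has the form $[j2^{-r},(j+1)2^{-r}]$ with $j,r\in\Z$. A
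\emph{dyadic box} $Q$ is a product of dyadic intervals. Its \emph{shape} is the
vector $r$ such that $|Q_i|=2^{-r_i}$. We denote by $\cD_k$ the set of dyadic
boxes of volume $2^{-k}$ contained in $[0,1]^d$. Thus
$\#\cD_k\leq(k+1)^{d-1}2^k$.

\section{Preliminaries on Gaussian processes and increments}

\begin{Para}[Three Gaussian inequalities]\label{par:gauss}
Let $(G_s)$ be a continuous centered Gaussian process on a compact metric space.
Let $\varsigma^2=\sup_s\E G_s^2$ and $G^*=\sup_s|G_s|$. Let $N(\varepsilon)$ be
the covering numbers of the index set for the distance $\|G_s-G_{s'}\|_2$. We use
the following facts.
\begin{itemize}
\item Dudley's bound \cite[Theorem 1.3.3]{AdleTayl}:
  $\E G^*\leq C\varsigma+C\int_0^{2\varsigma}\sqrt{\log N(\varepsilon)}\,d\varepsilon$.
\item The Borell--TIS inequality \cite[Theorem 2.1.1]{AdleTayl}:
  $\PP(G^*>\E G^*+u)\leq e^{-u^2/(2\varsigma^2)}$ for $u>0$.
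\item Talagrand's bound \cite[Theorem 2.4]{Tala}: if $\varsigma=1$ and
  $N(\varepsilon)\leq(A/\varepsilon)^\nu$ for $0<\varepsilon<1$, then
  $\PP(G^*>t)\leq C(A,\nu)\,t^{\nu-1}e^{-t^2/2}$ for $t\geq1$.
\end{itemize}
\end{Para}

\begin{Para}[The fractional Brownian sheet]
Let $\xi$ be a white noise on $\R^d$. For $I=[a,b]$, consider the kernel of
Mandelbrot and Van Ness \cite{MandVanN},
\[
\phi^i_I(u)=c_i\big((b-u)_+^{H_i-1/2}-(a-u)_+^{H_i-1/2}\big).
\]
Here $x_+^\alpha=0$ for $x\leq0$, and $c_i$ is chosen so that
$\|\phi_I^i\|_2=|I|^{H_i}$. The increments of the fractional Brownian sheet are
\[
W(R)=\xi(\phi^1_{R_1}\otimes\dots\otimes\phi^d_{R_d}).
\]
They are defined for all boxes of $\R^d$, and we take a version that is
continuous in the vertices of $R$. We normalize them by setting
\[
f^i_I=|I|^{-H_i}\phi^i_I,\qquad f_R=f^1_{R_1}\otimes\dots\otimes f^d_{R_d},
\qquad Z_R=\xi(f_R)=\frac{W(R)}{\sigma(R)}.
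\]
If $R_i=[a_i,b_i]$ and $R_i'=[a_i',b_i']$, then
$\E Z_RZ_{R'}=\prod_i\rho_i$, where
\begin{equation}\label{eq:cov}
\rho_i=\frac{|b_i-a_i'|^{2H_i}+|b_i'-a_i|^{2H_i}
-|a_i-a_i'|^{2H_i}-|b_i-b_i'|^{2H_i}}{2|R_i|^{H_i}|R_i'|^{H_i}},
\end{equation}
see for instance \cite[Section 10]{BouaDePa}. In particular, the law of $(Z_R)$
is invariant under translations and under dilations of each coordinate.
\end{Para}

\begin{Para}[Cores]\label{par:core}
For a dyadic box $Q$, let $\cR(Q)$ be the compact family of boxes $R\subseteq7Q$
such that $|R_i|\geq|Q_i|/2$ for all $i$, and put
\[
Z_Q^*=\sup_{R\in\cR(Q)}|Z_R| .
\]
An interval of length $s$ contains a dyadic interval whose length is in
$(s/4,s/2]$. So in every box $R$ we can choose a dyadic box $Q$ with
\[
Q\subseteq R,\qquad R\in\cR(Q),\qquad |R|\leq4^d|Q| .
\]
We call it the \emph{core} of $R$. The cores of the members of a packing form a
packing.

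We also need the smaller family $\cS(Q)$ of boxes $R$ with
$(1-\delta_0)Q\subseteq R\subseteq Q$. Here $\delta_0>0$ depends only on $d$ and
$H$. It is chosen so that $(1-\delta_0)^d\geq1/2$, and small enough for
Lemmas~\ref{lem:local} and~\ref{lem:decor} to hold.
\end{Para}

\begin{Lemma}\label{lem:local}
Let $Q$ be a dyadic box. The covering numbers of $(Z_R)_{R\in\cR(Q)}$ are at most
$(C/\varepsilon)^{2\Lambda}$ for $\varepsilon\leq2$, and $\E Z_Q^*\leq C$. For
$t\geq1$,
\[
c\,p(t)\leq\PP\Big(\sup_{R\in\cS(Q)}|Z_R|>t\Big)\leq\PP(Z_Q^*>t)\leq C\,p(t).
\]
\end{Lemma}

\begin{proof}
By invariance we may take $Q=[0,1]^d$. The part of \eqref{eq:cov} that comes from
the first two terms of the numerator is smooth near the diagonal $R_i=R_i'$. It
is symmetric in $R_i$ and $R_i'$, and equals $1$ on the diagonal. Hence its
gradient vanishes there, and it equals $1+O(|a_i-a_i'|^2+|b_i-b_i'|^2)$. Since
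$2H_i<2$, we get
\begin{equation}\label{eq:metric}
\E(Z_R-Z_{R'})^2\asymp\sum_i(1-\rho_i)
\asymp\sum_i\big(|a_i-a_i'|^{2H_i}+|b_i-b_i'|^{2H_i}\big)
\end{equation}
for all sufficiently close $R,R'\in\cR(Q)$. For small $\delta_0$, this covers all
pairs in $\cS(Q)$. The bound on the covering numbers follows, and the two upper
estimates then follow from \ref{par:gauss}.

For the lower estimate we use Pickands' double sum method \cite{Pick}. Let
$L\geq1$. Keep the boxes of $\cS(Q)$ for which $a_i$ and $1-b_i$ are multiples of
$(L/t)^{1/H_i}$ for all $i$. Their number $M$ is at least $c(t/L)^{2\Lambda}$.
Let $\Psi$ be the tail of the standard normal law. For two such boxes, with
correlation $\rho$,
\[
\PP(Z_R>t,\ Z_{R'}>t)\leq\Psi\big(t\sqrt{2/(1+\rho)}\big)
\leq\Psi(t)\,e^{-t^2(1-\rho)/4},
\]
because $e^{u^2/2}\Psi(u)$ is decreasing. By \eqref{eq:metric}, the sum over
$R'\neq R$ is at most
\[
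\Psi(t)\sum_{j\in\Z^{2d}\setminus\{0\}}
\exp\Big(-cL^2\sum_{\nu=1}^{2d}|j_\nu|^{2h}\Big).
\]
Fix $L$ so that this is at most $\Psi(t)$. By Bonferroni's inequality, some $Z_R$
exceeds $t$ with probability at least $M\Psi(t)/2\geq c\,p(t)$.
\end{proof}

\section{Localization in the Haar basis}

\begin{Para}[Local projections]
Let $I$ be a dyadic interval of length $2^{-r}$ and let $n\geq1$. Let $\hat I$ be
the union of the dyadic interval of length $2^n|I|$ that contains $I$ and of its
two neighbors. Let $P_{I,n}$ be the orthogonal projection of $L^2(\R)$ onto the
span of the Haar functions of the dyadic intervals $J\subseteq\hat I$ with
$2^{-n}|I|<|J|\leq2^n|I|$. If $A_j$ denotes averaging over the dyadic intervals
of length $2^{-j}$, then
\[
P_{I,n}f=\ind_{\hat I}\,(A_{r+n}f-A_{r-n}f).
\]
For a dyadic box $Q$, we put $P_{Q,n}=P_{Q_1,n}\otimes\dots\otimes P_{Q_d,n}$.

We say that $I$ and $I'$ are \emph{$n$-linked} if $P_{I,n}$ and $P_{I',n}$ have a
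Haar function in common. In that case $2^{-2n}\leq|I'|/|I|\leq2^{2n}$ and
$\dist(I,I')\leq2^{3n+2}|I|$. So each $I$ is $n$-linked to at most $C2^{6n}$
intervals. Moreover, for fixed $n$, there are only finitely many $n$-linked pairs
up to translation and dilation.
\end{Para}

\begin{Lemma}\label{lem:approx}
There is $\theta\in(0,1)$, depending only on $H$, such that for every dyadic box
$Q$, every $R\in\cR(Q)$ and every $n\geq1$,
\[
\|f^i_{R_i}-P_{Q_i,n}f^i_{R_i}\|_2\leq C2^{-\theta n}\quad(1\leq i\leq d),
\qquad \|f_R-P_{Q,n}f_R\|_2\leq C2^{-\theta n}.
\]
\end{Lemma}

\begin{proof}
The second estimate follows from the first by changing one factor at a time.
Write $I=Q_i$ and $f=f^i_{R_i}$. After a dyadic dilation we have $|I|=1$, and
\[
\|f-P_{I,n}f\|_2\leq\|f-A_nf\|_2+\|f\ind_{\R\setminus\hat I}\|_2+\|A_{-n}f\|_2 .
\]
For $u>0$ we have
$\phi^i_{[a+u,b+u]}-\phi^i_{[a,b]}=\phi^i_{[b,b+u]}-\phi^i_{[a,a+u]}$. Hence
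$\|f(\cdot-u)-f\|_2\leq Cu^{H_i}$, and the first term is at most $C2^{-nH_i}$.

Next, $|f(u)|\leq C\dist(u,I)^{H_i-3/2}$ when $\dist(u,I)\geq8$. For $T\geq1$, let
$g_T$ equal $f$ on $\{\dist(\cdot,I)\leq T\}$ and $0$ elsewhere. Then
$\|f-g_T\|_2\leq CT^{H_i-1}$. With $T=2^n$, this bounds the second term. Finally,
\[
\|A_{-n}f\|_2\leq\|f-g_T\|_2+2^{-n/2}\|g_T\|_1
\leq CT^{H_i-1}+2^{-n/2}\sqrt{3T},
\]
and here we take $T=2^{n/2}$.
\end{proof}

\begin{Lemma}\label{lem:decor}
There is $\rho_0\in(0,1)$ such that $|\E Z_RZ_{R'}|\leq\rho_0$ whenever
$R\in\cS(Q)$, $R'\in\cS(Q')$, and $Q,Q'$ are distinct dyadic boxes.
\end{Lemma}

\begin{proof}
By \eqref{eq:metric}, the supremum of $\|Z_R-Z_Q\|_2$ over $R\in\cS(Q)$ tends to
$0$ with $\delta_0$, uniformly in $Q$. It is therefore enough to treat $R=Q$ and
$R'=Q'$. Choose $i$ with $Q_i\neq Q_i'$. We have
$|\E Z_QZ_{Q'}|\leq|\langle f^i_{Q_i},f^i_{Q_i'}\rangle|$.

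Fix $n$ such that the errors in Lemma~\ref{lem:approx} are at most $1/4$. If
$Q_i$ and $Q_i'$ are not $n$-linked, the inner product is at most $1/2$ in
absolute value. On $n$-linked pairs it takes finitely many values. None of them
is $\pm1$, since the functions $(a-\cdot)_+^{H_i-1/2}$, $a\in\R$, are linearly
independent.
\end{proof}

\begin{Para}[Localized increments]
For $k\geq2$, let $n_k=\lceil(2/\theta)\lg k\rceil$. For $Q\in\cD_k$ and
$R\in\cR(Q)$, define
\[
X_{Q,R}=\xi(P_{Q,n_k}f_R),\qquad Y_Q=\sup_{R\in\cR(Q)}|Z_R-X_{Q,R}| .
\]
The coefficients of $\xi$ in the tensor Haar basis are independent standard
normal variables, indexed by the dyadic boxes of $\R^d$. The process
$X_Q=(X_{Q,R})_R$ depends on finitely many of them. The boxes $B$ that index
these coefficients satisfy
\begin{equation}\label{eq:range}
2^{-k-dn_k}\leq|B|\leq2^{-k+dn_k}.
\end{equation}
\end{Para}

\begin{Proposition}\label{prop:loc}
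The localized increments have the following properties.
\begin{itemize}
\item[(A)] For large $k$ and $Q\in\cD_k$, we have $\PP(Y_Q>1/k)\leq e^{-ck^2}$.
  Almost surely, $\max_{Q\in\cD_k}Y_Q\leq1/k$ for all large $k$.
\item[(B)] There is $C_0=C_0(d,H)$ such that $\cD_k$ splits into at most
  $k^{C_0}$ classes, in each of which the processes $X_Q$ are independent.
\item[(C)] If $Q\in\cD_k$, $Q'\in\cD_{k'}$ and $k'-k>2dn_{k'}$, then $X_Q$ and
  $X_{Q'}$ are independent.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:approx}, the variables $Z_R-X_{Q,R}$ have standard deviation at
most $Ck^{-2}$. Their mutual distances in $L^2$ do not exceed those of the $Z_R$.
Dudley's bound and Lemma~\ref{lem:local} give $\E Y_Q\leq Ck^{-2}\sqrt{\log k}$.
Now (A) follows from the Borell--TIS inequality and the Borel--Cantelli lemma.

A given $Q\in\cD_k$ shares a coefficient with at most $C2^{6dn_k}$ members of
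$\cD_k$. This is bounded by a power of $k$, so a greedy coloring gives (B).
Property (C) follows from \eqref{eq:range}.
\end{proof}

\section{Packings of dyadic boxes}

This section is deterministic. We show that the packings contained in $\cD_k$ are
covered by a small number of small families. The starting point is that a family
of large total volume contains a box which crosses many others.

\begin{Lemma}\label{lem:super}
Let $1\leq s\leq k$ be integers, and let $\cA\subseteq\cD_k$ satisfy
$\#\cA\geq2(2s)^{d-1}2^k$. Then some $Q\in\cA$ overlaps at least
$2^{s-k-1}\#\cA$ members of $\cA$.
\end{Lemma}

\begin{proof}
Put $T=2^{-k}\#\cA$. By the Cauchy--Schwarz inequality,
\[
T^2\leq\int_{[0,1]^d}\Big(\sum_{Q\in\cA}\ind_Q\Big)^2
=\sum_{Q,Q'\in\cA}|Q\cap Q'| .
\]
So there is $Q\in\cA$ with $\sum_{Q'\in\cA}|Q\cap Q'|\geq2^{-k}T$. Let $r$ be its
shape. If $Q'$ overlaps $Q$ and has shape $r'$, then
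\[
|Q\cap Q'|=2^{-k-j},\qquad\text{where }
j=\sum_i(r_i'-r_i)_+=\sum_i(r_i-r_i')_+ .
\]
At most $(2s)^{d-1}\leq T/2$ shapes have $j<s$, and each of them contributes at
most $2^{-k}$ to the sum. The boxes with $j\geq s$ therefore contribute at least
$2^{-k-1}T$. Each of these contributes at most $2^{-k-s}$, so there are at least
$2^{s-1}T$ of them.
\end{proof}

\begin{Proposition}\label{prop:containers}
Let $1\leq s\leq k$ be integers. There is a collection $\mathfrak C$ of subsets of
$\cD_k$ such that every packing $\cP\subseteq\cD_k$ is contained in a member of
$\mathfrak C$, and
\[
\max_{\cC\in\mathfrak C}\#\cC\leq C\big(s^{d-1}+k2^{-s}\big)2^k,\qquad
\log\#\mathfrak C\leq Ck^22^{k-s}.
\]
\end{Proposition}

\begin{proof}
We run the Kleitman--Winston algorithm. Fix an order on $\cD_k$. Given $\cP$,
start with $\cA=\cD_k$ and $\cF=\emptyset$. As long as
$\#\cA\geq2(2s)^{d-1}2^k$, let $Q$ be the first member of $\cA$ that satisfies
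the conclusion of Lemma~\ref{lem:super}, and proceed as follows.
\begin{itemize}
\item If $Q\notin\cP$, remove $Q$ from $\cA$.
\item If $Q\in\cP$, add $Q$ to $\cF$, and remove from $\cA$ all the boxes that
  overlap $Q$, including $Q$ itself.
\end{itemize}
At every stage $\cP\subseteq\cF\cup\cA$. We let $\cC$ be the final value of
$\cF\cup\cA$.

A step of the second kind multiplies $\#\cA$ by at most $1-2^{s-k-1}$. Hence
\[
\#\cF\leq m:=1+2^{k-s+1}\log\#\cD_k\leq Ck2^{k-s},
\]
which gives the bound on $\#\cC$. If the algorithm is run with the final $\cF$ in
place of $\cP$, it makes the same decisions. So $\cF$ determines $\cC$, and at
most $(1+\#\cD_k)^m$ sets $\cC$ can occur.
\end{proof}

\section{Packings of boxes with large increments}

Let $\mu_k(t)$ be the largest volume of a packing made of boxes $Q\in\cD_k$ with
$Z_Q^*>t$. Summing over all boxes gives $\E\mu_k(t)\leq Ck^{d-1}p(t)$. Our main
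estimate replaces $k$ with $\log k$.

\begin{Proposition}\label{prop:upper}
For all large $k$ and all $2\leq t\leq k$,
\[
\E\mu_k(t)\leq C(\log k)^{d-1}p(t)+Ck^{-2}.
\]
\end{Proposition}

\begin{proof}
Take $\mathfrak C$ from Proposition~\ref{prop:containers}, with
$s=\lceil(C_0+4)\lg k\rceil$. For $\cC\in\mathfrak C$, let $S_\cC$ be the number
of $Q\in\cC$ such that $\sup_{R\in\cR(Q)}|X_{Q,R}|>t-1/k$. By
Lemma~\ref{lem:local} and Proposition~\ref{prop:loc}(A), each of these events has
probability at most
\[
q:=C\,p(t-2/k)+e^{-ck^2}\leq C\,p(t)+e^{-ck^2}.
\]
The classes of Proposition~\ref{prop:loc}(B) give a decomposition
$S_\cC=S_1+\dots+S_\chi$, where $\chi\leq k^{C_0}$ and each $S_j$ is a sum of
independent indicators. Thus $\E e^{S_j}\leq e^{2\E S_j}$, and by H\"older's
inequality
\[
\E e^{S_\cC/\chi}\leq\prod_j\big(\E e^{S_j}\big)^{1/\chi}\leq e^{2q\#\cC/\chi}.
\]
We sum over $\cC$ and apply Jensen's inequality to obtain
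\[
\E\max_{\cC}S_\cC\leq2q\max_\cC\#\cC+\chi\log\#\mathfrak C
\leq C2^k\big((\log k)^{d-1}q+k^{-2}\big).
\]
If $Y_Q\leq1/k$ for all $Q\in\cD_k$, then $\mu_k(t)\leq2^{-k}\max_\cC S_\cC$. The
opposite event has probability at most $\#\cD_k\,e^{-ck^2}$, and $\mu_k(t)\leq1$
always.
\end{proof}

The next proposition shows that the factor $(\log k)^{d-1}$ can be realized.

\begin{Proposition}\label{prop:lower}
There is $c_1=c_1(d,H)>0$ with the following property. Let $\cK$ be a set of
integers $k\geq3$, and let $(t_k)_{k\in\cK}$ be positive numbers such that
\[
\log k\leq t_k^2\leq3\log k,\qquad\sum_{k\in\cK}(\log k)^{d-1}p(t_k)=\infty .
\]
Then almost surely, for every dyadic cube $K\subseteq[0,1]^d$ and every
$\delta>0$, there is a packing in $K$ of volume at least $c_1|K|$, each member
$R$ of which has diameter at most $\delta$ and satisfies
\[
2^{-k-1}\leq|R|\leq2^{-k}\quad\text{and}\quad|Z_R|>t_k
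\qquad\text{for some }k\in\cK .
\]
\end{Proposition}

\begin{proof}
Fix $K$. Throughout the proof, $k$ and $k'$ are large elements of $\cK$. Write
$p_k=p(t_k)$, so that $k^{-3/2}\leq p_k\leq k^{-1/3}$. For $Q\in\cD_k$, consider
the event
\[
E_Q=\Big\{\sup_{R\in\cS(Q)}|X_{Q,R}|>t_k+\frac1k\Big\}.
\]
Lemma~\ref{lem:local} and Proposition~\ref{prop:loc}(A) give
$\PP(E_Q)\asymp p_k$.

\emph{Pairs of events.} Let $Q\in\cD_k$ and $Q'\in\cD_{k'}$ be distinct, with
$k\leq k'$. Call the pair \emph{far} if $k'-k>2dn_{k'}$, and \emph{near}
otherwise. For a far pair, $E_Q$ and $E_{Q'}$ are independent.

For a near pair we have $k'-k\leq C\log k$, and in particular $k'\leq2k$. Let
$t=\min(t_k,t_{k'})$. Suppose that $E_Q\cap E_{Q'}$ occurs, and that
$Y_Q\leq1/k$ and $Y_{Q'}\leq1/k'$. Then the supremum of $|Z_R\pm Z_{R'}|$ over
$R\in\cS(Q)$, $R'\in\cS(Q')$ and both signs exceeds $2t$. This supremum has mean
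at most $C$. The variances are at most $2+2\rho_0$, by Lemma~\ref{lem:decor}.
Define $\gamma>0$ by $4\gamma=\frac1{1+\rho_0}-\frac12$. The Borell--TIS
inequality gives
\begin{equation}\label{eq:pair}
\PP(E_Q\cap E_{Q'})\leq\exp\Big(-\frac{(2t-C)^2}{4+4\rho_0}\Big)+2e^{-ck^2}
\leq k^{-2\gamma}p_k+(k')^{-2\gamma}p_{k'} .
\end{equation}
Indeed, the first exponential is at most
$e^{-3\gamma t^2}e^{-t^2/2}\leq k^{-3\gamma}(p_k+p_{k'})$.

\emph{Admissible boxes.} Call $Q\in\cD_k$ \emph{admissible} if $Q\subseteq K$ and
its shape satisfies
\[
|r_i-k/d|\leq\frac{\gamma}{2d}\lg k\qquad(1\leq i\leq d).
\]
The number of such shapes is $N_k\asymp(\log k)^{d-1}$. The admissible boxes of
each shape partition $K$, and their diameters tend to $0$ as $k\to\infty$.

Suppose that admissible boxes $Q\in\cD_k$ and $Q'\in\cD_{k'}$ overlap, with
$k\leq k'$. Their shapes satisfy $r_i-r_i'\leq(\gamma\lg k'-(k'-k))/d$.
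Therefore
\begin{equation}\label{eq:ecc}
|Q'|=2^{\sum_i(r_i-r_i')_+}|Q\cap Q'|\leq(k')^\gamma|Q\cap Q'|,
\end{equation}
and $Q'\subseteq Q$ if the pair is far.

\emph{A packing of positive expected volume.} Let $\tau_0>0$ be a small constant
and let $k_0$ be large. The numbers $N_kp_k$ tend to $0$ and have infinite sum.
So there is a finite set $\cK'\subseteq\cK\cap[k_0,\infty)$ with
\[
\tau:=\sum_{k\in\cK'}N_kp_k\in[\tau_0,2\tau_0].
\]
In the sums below, $Q$ and $Q'$ are admissible boxes of
$\bigcup_{k\in\cK'}\cD_k$. Take the boxes for which $E_Q$ occurs, and delete a
box of least volume from each overlapping pair. What remains is a packing. Its
expected volume is at least
\[
\sum_Q|Q|\,\PP(E_Q)-
\sum_{\substack{\{Q,Q'\}\text{ overlapping}\\ Q\neq Q'}}
\min(|Q|,|Q'|)\,\PP(E_Q\cap E_{Q'}).
\]
The first sum is at least $c\tau|K|$. Far pairs are nested and independent, so
they contribute at most
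\[
\int_K\Big(\sum_Q\PP(E_Q)\ind_Q\Big)^2\leq C\tau^2|K|
\]
to the second sum. The boxes $Q'$ that form a near pair with a given $Q\in\cD_k$
have at most $C(\log k)^d$ shapes. For each shape, the measures $|Q\cap Q'|$ add
up to at most $|Q|$. By \eqref{eq:pair} and \eqref{eq:ecc}, near pairs thus
contribute at most
\[
C\sum_{k\in\cK'}k^{-\gamma}(\log k)^dN_kp_k|K|=o(1)\,\tau|K|
\qquad(k_0\to\infty).
\]
For a suitable $\tau_0$ and all large $k_0$, the expected volume is therefore at
least $c_0|K|$, where $c_0=c_0(d,H)>0$.

\emph{A zero--one law.} Let $m_{k_0}$ be the supremum of the volumes of the
packings by admissible boxes $Q\in\cD_k$, $k\in\cK\cap[k_0,\infty)$, for which
$E_Q$ occurs. As $k_0\to\infty$, it decreases to a limit $m$ with
$\E m\geq c_0|K|$. By \eqref{eq:range}, each Haar coefficient of $\xi$ is used
for only finitely many values of $k$. Kolmogorov's zero--one law shows that $m$
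is almost surely constant. Hence $m\geq c_0|K|$ almost surely.

Finally, by Proposition~\ref{prop:loc}(A), the following holds almost surely for
large $k$. If $Q\in\cD_k$ and $E_Q$ occurs, then $|Z_R|>t_k$ for some
$R\in\cS(Q)$. Since $R\subseteq Q$ and $|R|\geq|Q|/2$, we may take $c_1=c_0/4$.
There are countably many cubes $K$, so the proof is complete.
\end{proof}

\section{An integral test}

\begin{Para}
Let $\varphi\colon(0,1]\to[1,\infty)$ be nonincreasing. A box
$R\subseteq[0,1]^d$ is \emph{$\varphi$-exceptional} if
\[
|W(R)|>\sigma(R)\,\varphi(|R|).
\]
We put
\[
g(t)=t^{2d-2}p(t)=t^{2\Lambda+2d-3}e^{-t^2/2},\qquad
J(\varphi)=\int_0^1g(\varphi(v))\,\frac{dv}v .
\]
The function $g$ is positive and eventually decreasing. This has two elementary
consequences. First, for each integer $j$, the integral $J(\varphi)$ is finite if
and only if $\sum_kg(\varphi(2^{j-k}))$ is. Second, let $(t_k)$ be a
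nondecreasing sequence in $[1,\infty)$. Then
\begin{equation}\label{eq:large}
\sum_kg(t_k)<\infty\quad\Longrightarrow\quad
t_k^2>\log k\text{ for all large }k,
\end{equation}
because $kg(t_k)\to0$ and $e^{-t_k^2/2}\leq g(t_k)$.
\end{Para}

\begin{Theorem}\label{thm:test}
The following alternative holds.
\begin{itemize}
\item[(A)] Suppose that $J(\varphi)<\infty$. Almost surely, the supremum of the
  volumes of the packings by $\varphi$-exceptional boxes of volume at most
  $\delta$ tends to $0$ as $\delta\to0$.
\item[(B)] Suppose that $J(\varphi)=\infty$. Almost surely, for every $\delta>0$,
  every open set $U\subseteq(0,1)^d$ contains a countable family of
  nonoverlapping $\varphi$-exceptional boxes of diameter at most $\delta$ whose
  union has measure $|U|$.
\end{itemize}
\end{Theorem}

\begin{proof}
(A) For large $k$, let $t_k=\min(k,\varphi(2^{2d-k}))$. Then
$\sum_kg(t_k)<\infty$. By \eqref{eq:large}, we eventually have
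$(\log k)^{d-1}p(t_k)\leq g(t_k)$. Proposition~\ref{prop:upper} now gives
$\sum_k\mu_k(t_k)<\infty$ almost surely.

If $R$ is $\varphi$-exceptional with core $Q\in\cD_k$, then
$2^{-k}\leq|R|\leq2^{2d-k}$, and so $Z_Q^*>t_k$. For small $\delta$, each packing
in the statement therefore has volume at most
$4^d\sum_{k\geq\lg(1/\delta)}\mu_k(t_k)$, which tends to $0$.

(B) For $k\geq3$, let $t_k=\max(\varphi(2^{-k-1}),\sqrt{\log k})$. We claim that
$\sum_kg(t_k)=\infty$. Otherwise \eqref{eq:large} would give
$t_k=\varphi(2^{-k-1})$ for large $k$, and then $J(\varphi)$ would be finite.
Let $\cK=\{k:t_k^2\leq3\log k\}$. The terms $g(t_k)$ with $k\notin\cK$ have a
finite sum, and $g(t_k)\leq(3\log k)^{d-1}p(t_k)$ on $\cK$. So
Proposition~\ref{prop:lower} applies. The boxes that it provides are
$\varphi$-exceptional.

The open set $U$ contains finitely many nonoverlapping dyadic cubes of total
volume at least $|U|/2$. Hence it contains a packing of volume at least
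$c_1|U|/2$ by $\varphi$-exceptional boxes of diameter at most $\delta$. We remove
these boxes and repeat with the open set that remains. The uncovered measure
tends to $0$ geometrically.
\end{proof}

\section{The variation of the fractional Brownian sheet}

\begin{Para}
For a function $\psi\colon[0,\infty)\to[0,\infty)$ and a box
$K\subseteq[0,1]^d$, let
\[
V_\psi(K,\delta)=\sup\Big\{\sum_{R\in\cP}\psi(|W(R)|):
\cP\text{ is a partition of $K$ of mesh at most }\delta\Big\}.
\]
The supremum over all partitions is $V_\psi(K,\infty)$. Recall that
$h=\min_iH_i$ and $\psi_h(x)=(x/\ell(x))^{1/h}$. The function $\psi_h$ is
increasing, and $\psi_h(x)\leq x^{1/h}$. For each $\lambda>0$,
\begin{equation}\label{eq:inverse}
\psi_h\big(\lambda v^h\ell(v)\big)\sim\lambda^{1/h}v\qquad(v\to0).
\end{equation}
For $R\subseteq[0,1]^d$ we have $\sigma(R)\leq|R|^h$, with equality when all the
$H_i$ are equal.
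\end{Para}

\begin{Theorem}\label{thm:var}
The following statements hold almost surely.
\begin{itemize}
\item[(A)] If $H_1=\dots=H_d$, then
  $\lim_{\delta\to0}V_{\psi_h}(K,\delta)=|K|$ for every box
  $K\subseteq[0,1]^d$.
\item[(B)] For arbitrary $H$, we have $V_{\psi_h}([0,1]^d,\infty)<\infty$. If
  $\psi(x)/\psi_h(x)\to\infty$ as $x\to0$, then
  $V_\psi([0,1]^d,\infty)=\infty$, even if only grid partitions are allowed.
\end{itemize}
\end{Theorem}

\begin{proof}
We first prove an upper bound for arbitrary $H$. Fix a rational $\lambda>1$, and
for large $k$ let $t_k=\lambda\ell(2^{2d-k})$. Then $t_k^2\sim2\lambda^2\log k$,
so eventually $p(t_k)\leq k^{-\lambda}$. Define
\[
T_k=(\log k)^{1/h}\mu_k(t_k)
+\sum_{Q\in\cD_k}|Q|\,(Z_Q^*)^{1/h}\,\ind_{\{Z_Q^*>\log k\}} .
\]
The expectations of the first terms are summable, by
Proposition~\ref{prop:upper}. The second term has expectation at most
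$Ck^{d-1}e^{-(\log k)^2/4}$, by Lemma~\ref{lem:local}. Thus $\sum_kT_k<\infty$
almost surely.

Let $\cP$ be a packing in $K$ by boxes of volume at most $\eta$, with $\eta$
small. A box $R$ with core $Q$ satisfies
\[
\psi_h(|W(R)|)\leq|R|\,|Z_R|^{1/h}\leq4^d|Q|\,(Z_Q^*)^{1/h}.
\]
If $R$ is $\lambda\ell$-exceptional and $Q\in\cD_k$, then also $Z_Q^*>t_k$. So
the exceptional members of $\cP$ with core in $\cD_k$ contribute at most
$4^dT_k$. The other members satisfy $|W(R)|\leq\lambda|R|^h\ell(|R|)$, and we
apply \eqref{eq:inverse} to them. As $\eta\to0$, we obtain
\begin{equation}\label{eq:final}
\sum_{R\in\cP}\psi_h(|W(R)|)\leq(\lambda^{1/h}+o(1))|K|
+4^d\sum_{k\geq\lg(1/\eta)}T_k ,
\end{equation}
uniformly in $\cP$ and $K$. Letting $\eta\to0$ and then $\lambda\to1$ gives
$\lim_{\delta\to0}V_{\psi_h}(K,\delta)\leq|K|$. Moreover, a partition of
$[0,1]^d$ has at most $1/\eta$ boxes of volume larger than $\eta$, and the
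increments are bounded. So \eqref{eq:final} also proves the first assertion
of (B).

Now suppose that all the $H_i$ are equal. Since
$e^{-\ell(v)^2/2}=1/\log(e^e+1/v)$, we have $J(\ell)=\infty$. By
Theorem~\ref{thm:test}(B), for each $\delta>0$ the box $K$ contains a packing of
volume at least $(1-\delta)|K|$, made of boxes of diameter at most $\delta$ with
$|W(R)|>|R|^h\ell(|R|)$. The rest of $K$ can be cut into finitely many boxes of
diameter at most $\delta$. By \eqref{eq:inverse},
$V_{\psi_h}(K,\delta)\geq(1-o(1))|K|$ as $\delta\to0$. This proves (A).

Finally, choose $i$ with $H_i=h$. Consider the slabs whose $i$-th side is an
interval $I$ and whose other sides are $[0,1]$. As a function of $I$, their
increments are those of a fractional Brownian motion of index $h$. By (A) with
$d=1$, there is a sequence of partitions into slabs of vanishing width along
which the $\psi_h$-sums tend to $1$. Their increments tend to $0$ uniformly, by
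continuity. If $\psi/\psi_h\to\infty$ at $0$, the $\psi$-sums along these grids
tend to infinity.
\end{proof}

\end{document}
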